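\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.2in]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator*{\osc}{osc}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[A short proof of the boundary gradient estimate]{A short proof of the optimal boundary gradient estimate for the insulated conductivity problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let a convex insulator lie at distance $\eps$ from the boundary of a conducting body in $\R^n$, $n\ge3$, and let the current through that boundary be prescribed. H.~Li and Y.~Zhao proved that the electric field is at most of order $\eps^{-1/2}$, and that this order is attained. We give a short proof of their pointwise estimate and of its optimality. The main observation is that a bound on the derivative across the gap gives a Poisson equation on a flat disc in the middle of the gap. No flattening, reflection, energy iteration or bootstrap is needed. The proof applies to $C^{1,1}$ boundaries and to Neumann data with any H\"older exponent.
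\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the electric field between an insulating inclusion and the nearby boundary of the surrounding matrix. Let $D\subset\R^n$, $n\ge3$, be a bounded domain, let $D_1\Subset D$ be a convex open set, and put $\Omega=D\setminus\overline{D_1}$. The voltage potential solves
\begin{equation}\label{problem}
\begin{cases}
\Delta u=0&\mbox{in }\Omega,\\
\partial_\nu u=0&\mbox{on }\partial D_1,\\
\partial_\nu u=\phi&\mbox{on }\partial D,
\end{cases}
\end{equation}
where $\nu$ is the outer unit normal of $\Omega$, $\phi\in C^\alpha(\partial D)$ with $0<\alpha<1$, and $\int_{\partial D}\phi=0$. Solutions are understood in $H^1(\Omega)$ and are unique up to a constant. The question is how large $\nabla u$ can be when the distance $\eps$ from $D_1$ to $\partial D$ is small.

We first recall what is known for two insulators that are $\eps$ apart and far from $\partial D$. For discs in the plane the optimal rate is $\eps^{-1/2}$; see Ammari, Kang, Lee, Lee and Lim \cite{AKLLL}, who also treated a disc close to the boundary. Bao, Li and Yin \cite{BLY} obtained the upper bound $\eps^{-1/2}$ in every dimension, by flattening the gap and reflecting the solution repeatedly. For $n\ge3$, Y.Y.~Li and Yang \cite{LY} improved the exponent with a Harnack inequality on annular regions. Weinkove \cite{W} found explicit exponents for balls when $n\ge4$. The optimal exponents are due to Dong, Li and Yang \cite{DLY,DLY2}; see also \cite{LZ1} and the survey \cite{DY}.

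H.~Li and Y.~Zhao \cite{LZ} showed that there is no such improvement for \eqref{problem}: the optimal rate is $\eps^{-1/2}$ for all $n\ge3$. Two features make this problem harder than the interior one. The Neumann datum does not vanish in the gap, which obstructs reflection, and the oscillation of $u$ need not stay bounded as $\eps\to0$. In \cite{LZ} the gradient is first bounded by a local oscillation. This takes a flattening of the gap, H\"older estimates for the new coefficients, an iterated energy inequality for the difference between $u$ and its vertical average, Schauder estimates for the average, and a bootstrap. The local oscillation is then bounded through a degenerate equation in $n-1$ variables.

There are other approaches to the first of these steps in related problems. Dong, Yang and Zhu \cite{DYZ} extend the reflection method to inhomogeneous Robin data, using a flattening that preserves normals and Schauder theory for laminates. Weinkove \cite{W} and Ma \cite{Ma} avoid flattening by applying the maximum principle to expressions in $|\nabla u|^2$. They differentiate the boundary condition, and they work with zero Neumann data and smoother boundaries.

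Our aim is to prove the theorem of Li and Zhao with none of these devices. We start from the weighted supremum $M$ of $|\nabla u|$ that is to be estimated. The maximum principle bounds the harmonic function $\partial_nu$ by $CM$. Hence $\Delta_{x'}u=-\partial_n^2u$ is controlled on a horizontal disc in the middle of the gap, and the gradient estimate for Poisson's equation applies on that disc. Every error produced in this way is a small multiple of $M$ and can be absorbed.

This use of a horizontal disc is the new step, and it takes the place of Sections 2 and 3 of \cite{LZ}. Working with $M$ also gives the global energy bound at once, so that we need neither a logarithmic barrier nor a global $L^\infty$ estimate for the degenerate equation. The other ideas are borrowed. The equation for the vertical average comes from \cite{DLY}, and the use of Harnack's inequality on annuli from \cite{LY}. The maximum principle for $\partial_nu$, the energy identity and absorption by a small radius all appear in \cite[Section 4.2]{LZ}. Lemma \ref{lem:deg} below is a version of \cite[Proposition 4.2(i)]{LZ}, and our proof of it condenses the one given there. The only results quoted without proof are classical ones: the maximum principle and the local estimates listed in Section \ref{sec:prelim}.

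We now fix the geometry. Write $x=(x',x_n)$, and let $B_s(x)$ and $B_s'(x')$ denote open balls in $\R^n$ and $\R^{n-1}$. Let $D_1^*\subset D$ be a convex open set. Assume that $\partial D$ and $\partial D_1^*$ are of class $C^{1,1}$ and meet only at the origin, where $e_n$ is the inner normal of $D$. Set $D_1=D_1^*+(0',\eps)$. For some small $R\le1/2$, the parts of $\partial D_1$ and $\partial D$ near the origin are graphs $x_n=\eps+f(x')$ and $x_n=g(x')$ over $|x'|\le2R$. We assume that, for some $\kappa\in(0,1]$,
\begin{equation}\label{fg}
f(0')=g(0')=0,\quad \nabla f(0')=\nabla g(0')=0,\quad
\kappa|x'|^2\le f(x')-g(x')\le\kappa^{-1}|x'|^2 .
\end{equation}
This includes $C^2$ boundaries with $D^2(f-g)(0')>0$, which is the setting of \cite{LZ}, as well as the relaxed setting of \cite[Remark 1.1]{LZ}. Put
\[
\delta(x')=\eps+f(x')-g(x'),\qquad \rho(x')=(\eps+|x'|^2)^{1/2},
\]
and
\[
\Omega_s(z)=\{x\in\R^n:\ x'\in B_s'(z'),\ g(x')<x_n<\eps+f(x')\}.
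\]
We omit the centre when it is the origin. The top and bottom boundaries of $\Omega_s$ are $\Gamma_s^+$ and $\Gamma_s^-$.

A constant is called universal if it depends only on $n$, $\alpha$ and the fixed geometry, and not on $\eps$ or $\phi$. The geometry enters through $R$, $\kappa$, the $C^{1,1}$ characters and diameters of $D$ and $D_1^*$, and a lower bound for $\dist(\partial D_1\setminus\Gamma_{R/2}^+,\partial D)$. The letter $C$ denotes universal constants, while $C_r$ may also depend on a parameter $r$. Throughout, $\eps$ is smaller than a universal constant, and in particular $\eps\le R^2$.

For each $\eps>0$ we have $u\in C^1(\overline\Omega)$, so the quantity
\begin{equation}\label{defM}
M:=\|\phi\|_{C^\alpha(\partial D)}+\sup_{x\in\Omega_R}\rho(x')|\nabla u(x)|+\sup_{\Omega\setminus\Omega_R}|\nabla u|
\end{equation}
is finite. The upper bound rests on two propositions. In both, $u$ solves \eqref{problem}, condition \eqref{fg} holds, and $\|\phi\|_{C^\alpha(\partial D)}=1$.

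\begin{prop}\label{prop:grad}
There is a universal $r_0\in(0,R/8]$ such that, if $\sqrt\eps\le r\le r_0$, then
\[
\rho(z')|\nabla u(z)|\le\frac Cr\,\osc_{\Omega_{\rho(z')/2}(z)}u+CrM
\qquad\mbox{for }z\in\Omega_r .
\]
\end{prop}

\begin{prop}\label{prop:osc}
If $\sqrt\eps\le r\le R/8$, then
\[
\osc_{\Omega_{\rho(z')/2}(z)}u\le Cr^2M+C_r\sqrt M
\qquad\mbox{for }z\in\Omega_r .
\]
\end{prop}

They lead to $M\le CrM+C_r\sqrt M$. Choosing $r$ small gives the main theorem.

\begin{theorem}\label{thm:upper}
Let $n\ge3$, $0<\alpha<1$, and assume \eqref{fg}. There are universal constants $\eps_0,C>0$ such that, for $0<\eps\le\eps_0$, every solution of \eqref{problem} satisfies
\[
|\nabla u(z)|\le\frac{C\|\phi\|_{C^\alpha(\partial D)}}{\sqrt{\eps+|z'|^2}}
\qquad\mbox{for }z\in\Omega_R,
\]
and
\[
\|\nabla u\|_{L^\infty(\Omega\setminus\Omega_R)}+\|\partial_nu\|_{L^\infty(\Omega)}\le C\|\phi\|_{C^\alpha(\partial D)} .
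\]
\end{theorem}

This contains \cite[Theorem 1.5]{LZ}, where $\alpha>1-2/n$ is assumed. The optimality of the rate follows from conservation of current alone.

\begin{theorem}\label{thm:lower}
In the setting of Theorem \ref{thm:upper}, there is a universal $C_0$ such that, if $C_0\,\eps^{\alpha/2}\|\phi\|_{C^\alpha(\partial D)}\le|\phi(0)|$, then
\[
\|\nabla u\|_{L^\infty(\Omega)}\ge\frac{|\phi(0)|}{C_0\sqrt\eps}.
\]
\end{theorem}

This contains \cite[Theorem 1.7]{LZ}, which assumes $C^{2,\gamma}$ boundaries and has a factor $|\ln\eps|$ in the smallness condition. We do not revisit the complementary results of \cite{LZ} on the logarithmic growth of $u$, the case $\phi(0)=0$, and the Dirichlet problem.

Section \ref{sec:prelim} lists the classical estimates and draws two consequences from the definition of $M$. Propositions \ref{prop:grad} and \ref{prop:osc} are proved in Sections \ref{sec:grad} and \ref{sec:osc}, and the two theorems in Section \ref{sec:thm}.

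\section{Preliminaries}\label{sec:prelim}

In Sections \ref{sec:prelim}--\ref{sec:osc} we assume $\|\phi\|_{C^\alpha(\partial D)}=1$, so that $M\ge1$. We use three classical local estimates. None of them involves a thin domain or a degenerate coefficient.

\smallskip
\noindent\emph{Poisson's equation} \cite[Theorem 3.9]{GT}. If $U$ is $C^2$ in a ball $B$ with centre $y$ and radius $s$, in $\R^n$ or $\R^{n-1}$, then
\begin{equation}\label{poisson}
|\nabla U(y)|\le C\Big(s^{-1}\osc_BU+s\sup_B|\Delta U|\Big).
\end{equation}

\noindent\emph{The Neumann problem near a single boundary} \cite[Chapters 4 and 5]{L}. The solution of \eqref{problem} belongs to $C^1(\overline\Omega)$. Let $z\in\Omega$, let $s$ be smaller than a universal constant, and suppose that $B_s(z)$ meets at most one of $\partial D$ and $\partial D_1$. The local Schauder estimate, scaled to this ball, gives
\begin{align}
|\nabla u(z)|&\le Cs^{-1}\osc_{\Omega\cap B_s(z)}u+C,\label{neu1}\\
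|\nabla u(z)|&\le Cs^{-n/2}\|\nabla u\|_{L^2(\Omega\cap B_s(z))}+C.\label{neu2}
\end{align}

\noindent\emph{Local boundedness and Harnack's inequality} \cite[Theorems 8.17 and 8.20]{GT}. Let $w\in H^1(B'_{4s}(y'))$ solve $\dv(a\nabla w)=\dv H$, where $0<\lambda\le a\le\lambda^{-1}$ and $H$ is bounded. Then, with constants depending only on $n$, $\lambda$ and $s$,
\begin{align}
\sup_{B_s'(y')}|w|&\le C\big(\|w\|_{L^2(B'_{4s}(y'))}+\|H\|_{L^\infty(B'_{4s}(y'))}\big),\label{moser}\\
\sup_{B_s'(y')}w&\le C\inf_{B_s'(y')}w\qquad\mbox{if $H=0$ and $w\ge0$}.\label{harnack}
\end{align}

Next we record the shape of the gap. The function $\rho$ is $1$-Lipschitz, and \eqref{fg} gives
\begin{equation}\label{geom}
\kappa\rho^2\le\delta\le\kappa^{-1}\rho^2,\qquad|\nabla f|+|\nabla g|\le C\rho .
\end{equation}
Let $z\in\Omega_R$, and let $t=g(z')+\delta(z')/2$ be the middle height above $z'$. For $c_0\le1/2$, the functions $f$ and $g$ vary by at most $Cc_0\rho(z')^2$ on $B'_{c_0\rho(z')}(z')$. Since $\delta(z')\ge\kappa\rho(z')^2$, we can fix a small universal $c_0$ such that
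\begin{equation}\label{slab}
B'_{c_0\rho(z')}(z')\times(t-s,t+s)\subset\Omega_{2R},\qquad\mbox{where }s=c_0\rho(z')^2 .
\end{equation}
This slab separates the two graphs and has thickness $2s$, so $B_s(z)$ cannot meet both of them. For $c_0$ small, $B_s(z)$ meets no other part of $\partial\Omega$. Thus $\Omega\cap B_s(z)\subset\Omega_s(z)$, and \eqref{neu1} and \eqref{neu2} hold with this $s$.

\begin{lemma}\label{lem:un}
We have $|\partial_nu|\le CM$ in $\Omega$.
\end{lemma}

\begin{proof}
Put $\psi(x')=\phi(x',g(x'))\sqrt{1+|\nabla g(x')|^2}$, so that $|\psi|\le C$. The boundary conditions read
\[
\partial_nu=\nabla f\cdot\nabla_{x'}u\quad\mbox{on }\Gamma_R^+,\qquad
\partial_nu=\nabla g\cdot\nabla_{x'}u-\psi\quad\mbox{on }\Gamma_R^- .
\]
By \eqref{geom} and \eqref{defM}, $|\partial_nu|\le CM$ on $\Gamma_R^\pm$. On the rest of $\partial\Omega$ we have $|\nabla u|\le M$. Since $\partial_nu$ is harmonic in $\Omega$ and continuous on $\overline\Omega$, the maximum principle gives the result.
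\end{proof}

\begin{lemma}\label{lem:outer}
For $0<r\le R$ we have $|\nabla u|\le C_r\sqrt M$ in $\Omega\setminus\Omega_r$.
\end{lemma}

\begin{proof}
The set $\Omega\setminus\Omega_R$ is connected. It is covered by a universal number of small balls, in each of which $\Omega$ is the whole ball or one side of a graph. Hence any two of its points are joined by a path of length at most $C$ in $\Omega\setminus\Omega_{R/2}$, where $|\nabla u|\le CM$. After subtracting a constant from $u$, we therefore have $|u|\le CM$ in $\Omega\setminus\Omega_R$.

Integrating the bound $|\nabla u|\le M/|x'|$ along radial curves in $\Gamma_R^-$ gives
\[
|u(x)|\le CM\big(1+\ln(R/|x'|)\big)\qquad\mbox{on }\Gamma_R^- .
\]
The logarithm is integrable on $B_R'$, so
\[
\int_\Omega|\nabla u|^2=\int_{\partial D}\phi u\le CM .
\]
Now apply \eqref{neu2}, with a universal radius if $z\in\Omega\setminus\Omega_R$, and with $s=c_0\rho(z')^2\ge c_0r^2$ if $z\in\Omega_R\setminus\Omega_r$.
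\end{proof}

\section{Proof of Proposition \ref{prop:grad}}\label{sec:grad}

\begin{proof}[Proof of Proposition \ref{prop:grad}]
Take $r_0=\min\{R/8,c_0/4\}$. Fix $z\in\Omega_r$, write $\rho=\rho(z')$, and let $t$ and $s=c_0\rho^2$ be as in \eqref{slab}. Then $\rho\le2r$, and hence $s\le r\rho$. Consider the restriction of $u$ to a horizontal disc,
\[
U(x')=u(x',t),\qquad x'\in B'_{2r\rho}(z').
\]
For such $x'$, the ball $B_s((x',t))$ lies in the slab \eqref{slab}. Apply \eqref{poisson} in this ball to the harmonic function $\partial_nu$. By Lemma \ref{lem:un},
\[
|\Delta_{x'}U(x')|=|\partial_n^2u(x',t)|\le CM\rho^{-2}.
\]
Now apply \eqref{poisson} to $U$, in balls of radius $r\rho$ in $\R^{n-1}$. This gives
\begin{equation}\label{slice}
A:=\sup_{B'_{r\rho}(z')}|\nabla U|\le\frac C{r\rho}\,\osc_{\Omega_{\rho/2}(z)}u+\frac{CrM}\rho .
\end{equation}

It remains to pass from the disc to the point $z$. Each $x\in\Omega_s(z)$ is joined to $(x',t)$ by a vertical segment in $\Omega$ of length at most $C\rho^2$. Since $s\le r\rho$, Lemma \ref{lem:un} yields
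\[
|u(x)-U(z')|\le|u(x)-U(x')|+|U(x')-U(z')|\le C\rho^2M+sA .
\]
By \eqref{neu1}, $|\nabla u(z)|\le C(M+A)$. Multiplying by $\rho$ and using \eqref{slice} and $\rho\le2r$ completes the proof.
\end{proof}

\section{Proof of Proposition \ref{prop:osc}}\label{sec:osc}

\subsection{An oscillation estimate for the degenerate equation}

\begin{lemma}\label{lem:deg}
Let $\sqrt\eps\le r\le R/8$. Suppose that $v\in C^1(\overline{B'_{8r}})$ is a weak solution of
\[
\dv(\delta\nabla v)=\dv H\quad\mbox{in }B'_{8r}\subset\R^{n-1},\qquad\mbox{where }|H|\le K\rho .
\]
Then, for $|z'|<r$,
\[
\osc_{B'_{\rho(z')/2}(z')}v\le\osc_{4r\le|x'|\le8r}v+CK .
\]
\end{lemma}

\begin{proof}
For $\sqrt\eps\le s\le8r$ put
\[
\omega(s)=\osc_{\partial B_s'}v,\qquad E_s=\{x':\ |x'|\le s/2,\ \rho(x')\ge s/8\}.
\]
The set $E_s$ is a closed ball or annulus containing $\partial B'_{s/2}$. It is connected because $n\ge3$. We claim that, for a universal $\theta\in(0,1)$,
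\begin{equation}\label{step}
\osc_{E_s}v\le\theta\,\omega(s)+CK .
\end{equation}

Replace $v$, $\delta$, $H$, $\eps$ by $v(s\,\cdot)$, $s^{-2}\delta(s\,\cdot)$, $s^{-1}H(s\,\cdot)$, $s^{-2}\eps$. This preserves the equation and the bounds $\kappa\rho^2\le\delta\le\kappa^{-1}\rho^2$ and $|H|\le K\rho$. So in proving \eqref{step} we may assume $s=1$ and $\eps\le1$. For $y'\in E_1$, the ball $B'_{1/16}(y')$ lies in $B_1'$, and $1/16\le\rho\le2$ on it. Thus \eqref{moser} and \eqref{harnack} apply in these balls with $a=\delta$ and universal constants.

Write $v=w+h$, where $w\in H_0^1(B_1')$ solves $\dv(\delta\nabla w)=\dv H$. Testing with $w$ gives
\[
\kappa\int_{B_1'}\rho^2|\nabla w|^2\le K\int_{B_1'}\rho|\nabla w|,
\qquad\mbox{so}\qquad\|\rho\nabla w\|_{L^2(B_1')}\le CK .
\]
The identity $(n-1)\int w^2=-2\int w\,x'\cdot\nabla w$ gives Hardy's inequality $\|w\|_{L^2(B_1')}\le\|\rho\nabla w\|_{L^2(B_1')}$. Hence $|w|\le CK$ on $E_1$, by \eqref{moser}.

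The function $h$ solves $\dv(\delta\nabla h)=0$ and equals $v$ on $\partial B_1'$. With $m=\min_{\partial B_1'}v$, the maximum principle gives $0\le h-m\le\omega(1)$ in $B_1'$. Applying \eqref{harnack} along a chain of boundedly many balls centred in $E_1$, we get $\sup_{E_1}(h-m)\le C_1\inf_{E_1}(h-m)$ with a universal $C_1>1$. Therefore
\[
\osc_{E_1}h\le(1-C_1^{-1})\sup_{E_1}(h-m)\le(1-C_1^{-1})\,\omega(1),
\]
and \eqref{step} follows.

Return to the original scale. Let $W$ be the maximum of $\omega$ on $[\sqrt\eps,8r]$, attained at $s_*$. If $s_*\le4r$, then \eqref{step} with $s=2s_*$ gives $W\le\theta W+CK$. If $s_*>4r$, then $\partial B'_{s_*}$ lies in $\{4r\le|x'|\le8r\}$. In either case
\[
W\le\osc_{4r\le|x'|\le8r}v+CK .
\]
Finally, for $|z'|<r$ take $s=4\rho(z')\in[\sqrt\eps,8r]$. On $B'_{\rho(z')/2}(z')$ we have $|x'|\le3s/8$ and $\rho(x')\ge s/8$. This ball thus lies in $E_s$, and \eqref{step} proves the lemma.
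\end{proof}

\subsection{Proof of Proposition \ref{prop:osc}}

\begin{proof}
Define the vertical average and the horizontal flux by
\[
\bar u(x')=\int_0^1u\big(x',g(x')+\tau\delta(x')\big)\,d\tau,\qquad
J(x')=\int_{g(x')}^{\eps+f(x')}\nabla_{x'}u(x',x_n)\,dx_n .
\]
Then $\bar u\in C^1(\overline{B_R'})$, and differentiation under the integral sign gives
\[
\delta\nabla\bar u=J+F,\qquad
F=\delta\int_0^1(\nabla g+\tau\nabla\delta)\,\partial_nu(x',g+\tau\delta)\,d\tau .
\]
By Lemma \ref{lem:un} and \eqref{geom},
\begin{equation}\label{errors}
|F|\le C\rho^3M\quad\mbox{in }B_R',\qquad|u-\bar u|\le C\rho^2M\quad\mbox{in }\Omega_R .
\end{equation}

Let $\zeta\in C_c^\infty(B_R')$. Test \eqref{problem} with the function that equals $\zeta(x')$ in $\Omega_R$ and vanishes in the rest of $\Omega$. This gives $\int J\cdot\nabla\zeta=\int\psi\zeta$, with $\psi$ as in the proof of Lemma \ref{lem:un}. So $\dv J=-\psi$ weakly, and therefore
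\[
\dv(\delta\nabla\bar u)=\dv H\quad\mbox{in }B_R',\qquad
H=F-e_1\int_0^{x_1}\psi(\tau,x_2,\dots,x_{n-1})\,d\tau .
\]
By \eqref{errors} and $|\psi|\le C$, we have $|H|\le C(r^2M+1)\rho$ in $B'_{8r}$.

By Lemma \ref{lem:outer}, $|\nabla\bar u|\le C_r\sqrt M$ on the connected annulus $\{4r\le|x'|\le8r\}$. The oscillation of $\bar u$ there is thus at most $C_r\sqrt M$. For $z\in\Omega_r$, Lemma \ref{lem:deg} now gives
\[
\osc_{B'_{\rho(z')/2}(z')}\bar u\le C_r\sqrt M+C(r^2M+1).
\]
By \eqref{errors}, $|u-\bar u|\le Cr^2M$ in $\Omega_{\rho(z')/2}(z)$. Since $M\ge1$, the proposition follows.
\end{proof}

\section{Proof of Theorem \ref{thm:upper} and Theorem \ref{thm:lower}}\label{sec:thm}

\subsection{Proof of Theorem \ref{thm:upper}}

\begin{proof}
If $\phi=0$, then $u$ is constant. Otherwise we may assume $\|\phi\|_{C^\alpha(\partial D)}=1$. Let $\sqrt\eps\le r\le r_0$. Propositions \ref{prop:grad} and \ref{prop:osc} give
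\[
\rho|\nabla u|\le CrM+C_r\sqrt M\qquad\mbox{in }\Omega_r,
\]
and Lemma \ref{lem:outer} gives $|\nabla u|\le C_r\sqrt M$ in $\Omega\setminus\Omega_r$. By \eqref{defM} and $M\ge1$,
\[
M\le C_*rM+C_r\sqrt M,
\]
where $C_*$ is universal and, in particular, independent of $r$. Fix $r=\min\{r_0,1/(2C_*)\}$ and take $\eps_0\le r^2$. Since $M$ is finite, we obtain $M\le4C_r^2$, which is now a universal bound. This proves both estimates for $\nabla u$. The estimate for $\partial_nu$ then follows from Lemma \ref{lem:un}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:lower}}

\begin{proof}
Let $s=\sqrt\eps$. If $C_0$ is large, then on $\Gamma_s^-$ we have
\[
|\phi-\phi(0)|\le C\eps^{\alpha/2}\|\phi\|_{C^\alpha(\partial D)}\le|\phi(0)|/2 .
\]
The lateral boundary $\Sigma=\Omega_{2R}\cap\{|x'|=s\}$ of $\Omega_s$ has area at most $Cs^{n-2}\eps=Cs^n$. The divergence theorem in $\Omega_s$ gives
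\[
\frac{s^{n-1}}C|\phi(0)|\le\Big|\int_{\Gamma_s^-}\phi\Big|
=\Big|\int_\Sigma\frac{x'}{|x'|}\cdot\nabla_{x'}u\Big|
\le Cs^n\|\nabla u\|_{L^\infty(\Omega)} .
\]
Dividing by $s^n$ proves the theorem.
\end{proof}

\end{document}
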